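\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,times}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HX}{H\!X}
\newcommand{\CX}{C\!X}
\newcommand{\vol}{\operatorname{vol}}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}


\begin{document}

\title{Small group homology via a degree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunnbauer and Hanke showed that enlargeability and five related largeness properties of a closed manifold are each governed by a subspace of small classes in the rational homology of the fundamental group. We give a short proof of their theorem. The mapping degree is written as an explicit linear functional on the bar complex, and Stokes' formula replaces the cell-by-cell extension of Lipschitz maps.

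The same functional gives a short proof that essential manifolds need not be enlargeable.
\end{abstract}

\maketitle

\section{Introduction}

In their work on positive scalar curvature, Gromov and Lawson \cite{GL80, GL83, Gr86} described several ways in which a manifold can be large. The definitions are metric, but for closed manifolds the resulting properties turn out to be homological. The purpose of this paper is to give a short explanation of this fact.

We begin with the two basic notions. Throughout, manifolds are smooth and connected, $n\geq 1$, and homology has rational coefficients. A continuous map to $S^n$ is \emph{almost proper} if it is constant off a compact set.

\begin{defn}[\cite{GL83}]
A closed oriented Riemannian $n$-manifold is \emph{enlargeable} if its Riemannian covers admit almost proper maps to the unit sphere $S^n$ with nonzero degree and arbitrarily small Lipschitz constant. The cover is allowed to vary with the constant.
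\end{defn}

\begin{defn}
A closed oriented manifold $M$ with classifying map $\Phi:M\to B\pi_1(M)$ is \emph{essential} if the rational homology class $\Phi_*[M]$ is nonzero.
\end{defn}

Hanke and Schick \cite{HS06, HS07} used index theory to prove that enlargeable manifolds are essential. Hanke, Kotschick, Roe and Schick \cite{HKRS} obtained essentialness from largeness of the universal cover by means of coarse homology. Brunnbauer and Hanke then proved the following stronger statement. The properties occurring in it are defined in Section~\ref{large}.

\begin{thm}[{\cite[Theorem 1.3]{BH}}]\label{main}
Let $P$ be enlargeability, or the property that the universal cover is hyperspherical, hypereuclidean, coarsely hyperspherical, coarsely hypereuclidean or macroscopically large. For every finitely generated group $\Gamma$ and every $n$, the classes that are small with respect to $P$ form a rational vector subspace
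\[
 H_n^{{\rm sm}(P)}(B\Gamma;\Q)\subset H_n(B\Gamma;\Q).
\]
A closed oriented $n$-manifold $M$ with fundamental group $\Gamma$ and classifying map $\Phi$ has property $P$ if and only if $\Phi_*[M]$ lies outside this subspace.
\end{thm}

In \cite{BH}, largeness of a class is defined on a finite subcomplex of $B\Gamma$, and the main work is to show that the subcomplex does not matter. This takes a Lipschitz extension lemma for disks and an induction over skeleta, preceded by a separate induction over vertices. A functoriality statement then gives the result for manifolds. Gromov and Hanke \cite[Section 2]{GH} rely on the same induction for their variant of the theorem, and we know of no shorter argument in the literature.

Our proof, in Section~\ref{homology}, dispenses with these steps. A map with small Lipschitz constant from a cover to $S^n$ is determined up to homotopy by its values on the fibre $X$ over a base point. We therefore keep only a function $u:X\to S^n$ on a $\Gamma$-set. The degree is recovered from $u$ by the formula
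\[
 \deg_u[g_0,\dots,g_n]=\sum_{x\in X}\omega\bigl(u(xg_0),\dots,u(xg_n)\bigr),
\]
where $\omega$ is the signed volume of a spherical simplex. This formula makes sense on the bar complex of $\Gamma$. It is linear, and it vanishes on a given boundary once $u$ varies slowly enough. So the small classes form a subspace, and a straight-line homotopy compares the formula with the geometric degree. This settles enlargeability and hypersphericity. The other four properties are read off from one linear map to the coarse homology of $\Gamma$.

The tools are classical. The formula is Kronecker's integral for a piecewise geodesic map, and group cocycles were built from Lipschitz maps by Connes, Gromov and Moscovici \cite{CGM}. Affine interpolation is a standard device, used in \cite[Proposition 2.8]{BH} for the filling radius. Transfer to the universal cover is the method of \cite{HKRS}, and Dranishnikov \cite{Dr11} described the small classes for macroscopic dimension as the kernel of such a transfer; see also \cite{Ma} and the survey \cite{Dr26}. Our contribution is to take the degree formula as the definition of smallness, for all covers at once.

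In Section~\ref{examples} we recover the two applications of Theorem~\ref{main} given in \cite{BH}.

\begin{thm}[{\cite[Theorem 1.4]{BH}}]\label{ex1}
In every dimension $n\geq4$ some closed enlargeable manifold has none of the other five properties listed in Theorem~\ref{main}.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{BH}}]\label{ex2}
In every dimension $n\geq 4$ some closed essential manifold fails to be enlargeable.
\end{thm}

For Theorem~\ref{ex1} we repeat the original argument, which is already short. For Theorem~\ref{ex2} we use essentially the group of \cite{BH}, and also the idea from there of moving a nilmanifold by elements that commute with its fundamental group. We present the group as an amalgam and apply the degree formula. This removes the spectral sequences, the acyclicity of Higman's group, the analysis of subgroups and the extension of maps over disk bundles. The separate result on $k$-enlargeability \cite[Theorem 1.6]{BH} is not considered here.

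\section{Large manifolds and complexes}\label{large}

This section contains only definitions and standard facts. It costs nothing to work with finite complexes in place of manifolds, and doing so covers groups that are not finitely presented.

Let $K$ be a finite connected simplicial complex, let $a\in H_n(K)$, and let $\pi_1(K)\to\Gamma$ be a surjection. Denote by $\widetilde K$ the associated connected cover, on which $\Gamma$ acts from the left, and by $\Phi:K\to B\Gamma$ its classifying map. For a subgroup $\Lambda\subset\Gamma$ put $K_\Lambda=\Lambda\backslash\widetilde K$. All these complexes carry the path metric in which each simplex is standard. Summing all lifts of a simplicial cycle representing $a$ gives locally finite classes $a_\Lambda\in H_n^{\rm lf}(K_\Lambda)$ and $\widetilde a\in H_n^{\rm lf}(\widetilde K)$.

The \emph{degree} of an almost proper map $f:K_\Lambda\to S^n$ is the image of $a_\Lambda$ in $H_n(S^n)=\Q$. The degree of a proper map $\widetilde K\to\R^n$ is the image of $\widetilde a$ in $H_n^{\rm lf}(\R^n)=\Q$. We give $S^n$ the distance induced from $\R^{n+1}$, which affects Lipschitz constants by a factor of at most $\pi/2$. Let $\vol$ be its volume form, normalized to have integral one, and let $r(y)=y/|y|$ be the radial projection. We use two facts about almost proper maps to $S^n$.
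\begin{enumerate}
\item[(D1)] If $f$ is smooth on each simplex, then $\deg f$ is the integral of $f^*\vol$ over the lifted cycle.
\item[(D2)] If $f$ and $f'$ agree off a compact set and are nowhere antipodal, then $\deg f=\deg f'$. Indeed, $r\circ((1-t)f+tf')$ is a homotopy that is constant off a compact set.
\end{enumerate}

By a \emph{coarse map} we mean a large scale Lipschitz map for which preimages of bounded sets are bounded. We write $\HX_*$ for coarse homology and $\kappa:H_*^{\rm lf}\to\HX_*$ for the character homomorphism. We use the following standard properties; see \cite{HR} and \cite[Chapter 5]{Roe}.
\begin{enumerate}
\item[(C1)] $\HX_*$ is functorial for coarse maps, and maps at bounded distance induce the same homomorphism. The map $\kappa$ is natural for continuous coarse maps and is an isomorphism for $\R^n$.
\item[(C2)] If balls in the metric space $Y$ are finite, then $\HX_*(Y)$ is the homology of the complex $\CX_*(Y)$ of possibly infinite rational combinations of tuples $(y_0,\dots,y_k)$ of uniformly bounded diameter. Coarse maps act entry by entry. If $V$ is the vertex set of $\widetilde K$, then $\kappa:H_*^{\rm lf}(\widetilde K)\to\HX_*(\widetilde K)=\HX_*(V)$ reads each simplex as its tuple of vertices.
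\end{enumerate}
To obtain (C2) from the definition by nerves, note that the nerves of the covers of $Y$ by balls are interleaved with the Rips complexes of $Y$, and that the cover of $\widetilde K$ by open stars has nerve $\widetilde K$.

The \emph{balloon space} $B^n$ of \cite{HKRS} is the ray $[0,\infty)$ with a round $n$-sphere of radius $i$ glued on at each $i=1,2,\dots$.

\begin{defn}\label{six}
The pair $(K,a)$ is called
\begin{enumerate}[(1)]
\item \emph{enlargeable} if for every $\eps>0$ some $K_\Lambda$ has an almost proper $\eps$-Lipschitz map to $S^n$ of nonzero degree;
\item \emph{hyperspherical} if the same holds with $\Lambda=\{1\}$;
\item \emph{macroscopically large} if $\kappa(\widetilde a)\neq0$;
\item \emph{coarsely hyperspherical} if $f_*\kappa(\widetilde a)\neq0$ for some coarse map $f:\widetilde K\to B^n$;
\item \emph{coarsely hypereuclidean} if $f_*\kappa(\widetilde a)\neq0$ for some coarse map $f:\widetilde K\to\R^n$;
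\item \emph{hypereuclidean} if there is a proper Lipschitz map $\widetilde K\to\R^n$ of nonzero degree.
\end{enumerate}
\end{defn}

If $K$ is a smooth triangulation of a closed oriented manifold $M$, its path metric is bi-Lipschitz to any Riemannian metric. So for $\Gamma=\pi_1(M)$ and $a=[M]$ these are the six properties in Theorem~\ref{main}. If $K$ is a subcomplex of a simplicial model of $B\Gamma$, they are the conditions by which \cite[Definition 3.1]{BH} declares the class $\Phi_*a$ large.

\section{Smallness in homology}\label{homology}

In this section we prove Theorem~\ref{main}. Fix a finite generating set of $\Gamma$ and the word metric $d(g,h)=|g^{-1}h|$. The homology of $B\Gamma$ is computed by the homogeneous bar complex $C_*(\Gamma)$. A basis of $C_k(\Gamma)$ consists of the orbits $[g_0,\dots,g_k]$ of $(k+1)$-tuples under left multiplication, and the boundary is the alternating sum of the faces. For a chain $z$, let $\|z\|$ be the largest distance $d(g_i,g_j)$ occurring in one of its tuples.

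Let $X=\Lambda\backslash\Gamma$ be a transitive right $\Gamma$-set. An \emph{$\eps$-test map} is a function $u:X\to S^n$ that is constant off a finite set and satisfies $|u(xs)-u(x)|\leq\eps$ for all $x\in X$ and all generators $s$. It then satisfies
\begin{equation}\label{lip}
 |u(xg)-u(xh)|\leq\eps\, d(g,h)\qquad (x\in X,\ g,h\in\Gamma).
\end{equation}
If the affine simplex with vertices $y_0,\dots,y_n\in\R^{n+1}$ misses the origin, let $\omega(y_0,\dots,y_n)$ be the integral of the closed form $r^*\vol$ over it. For $z\in C_n(\Gamma)$ with $\eps\|z\|<1$, define $\deg_u(z)\in\R$ by extending linearly the formula
\begin{equation}\label{formula}
 \deg_u[g_0,\dots,g_n]=\sum_{x\in X}\omega\bigl(u(xg_0),\dots,u(xg_n)\bigr).
\end{equation}
By \eqref{lip} each simplex lies at distance less than one from the unit vector $u(xg_0)$, so it misses the origin. All but finitely many of the simplices are points and contribute zero. Multiplying the $g_i$ on the left by an element of $\Gamma$ only permutes the summands. Thus $\deg_u(z)$ is well defined.

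\begin{lem}\label{stokes}
If $w\in C_{n+1}(\Gamma)$ and $u$ is an $\eps$-test map with $\eps\|w\|<1$, then $\deg_u(\partial w)=0$.
\end{lem}

\begin{proof}
For each tuple $[g_0,\dots,g_{n+1}]$ of $w$ and each $x\in X$, the affine simplex with vertices $u(xg_i)$ misses the origin. By Stokes' formula, $r^*\vol$ has integral zero over its boundary. Now sum over $x$.
\end{proof}

For the remaining properties we use the chain map
\[
 \tau:C_*(\Gamma)\to\CX_*(\Gamma),\qquad \tau[g_0,\dots,g_k]=\sum_{g\in\Gamma}(gg_0,\dots,gg_k).
\]

\begin{defn}\label{small}
Number the properties as in Definition~\ref{six}. A cycle $z\in C_n(\Gamma)$ is \emph{small} with respect to
\begin{enumerate}
\item[(1)] if there is an $\eps>0$ with $\eps\|z\|<1$ such that $\deg_u(z)=0$ for all $\eps$-test maps $u$ on all transitive $\Gamma$-sets;
\item[(2)] if the same holds for the test maps on $X=\Gamma$;
\item[(3)] if $[\tau z]=0$ in $\HX_n(\Gamma)$;
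\item[(4)] if $f_*[\tau z]=0$ for all coarse maps $f:\Gamma\to B^n$;
\item[(5), (6)] if $f_*[\tau z]=0$ for all coarse maps $f:\Gamma\to\R^n$.
\end{enumerate}
\end{defn}

In each case the small cycles form a vector space that contains all boundaries. For (1) and (2), the smaller of the constants $\eps$ of two small cycles works for their linear combinations, and boundaries are small by Lemma~\ref{stokes}. In the other cases we have an intersection of kernels of linear maps defined on homology. Hence smallness depends only on the homology class, and the small classes form a subspace $H_n^{{\rm sm}(P)}(B\Gamma;\Q)$. It remains to identify its geometric meaning.

\begin{thm}\label{compare}
The pair $(K,a)$ has property $P$ if and only if $\Phi_*a\notin H_n^{{\rm sm}(P)}(B\Gamma;\Q)$.
\end{thm}

\begin{proof}
Order the vertices of $K$; this orders the vertices of each simplex of $\widetilde K$. Since $\Gamma$ acts freely on the vertex set $V$ of $\widetilde K$, there is an equivariant map $\phi:V\to\Gamma$. Represent $a$ by a simplicial cycle $\sum\lambda_\sigma\sigma$, and choose a lift $\widetilde\sigma=(v_0^\sigma,\dots,v_n^\sigma)$ of each $\sigma$. The map $\phi$ extends to an equivariant simplicial map from $\widetilde K$ to the bar model of $E\Gamma$. Therefore $\Phi_*a$ is represented by
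\begin{equation}\label{cycle}
 z=\sum_\sigma\lambda_\sigma\,[\phi(v_0^\sigma),\dots,\phi(v_n^\sigma)].
\end{equation}
Fix $o\in V$. By equivariance and compactness of $K$ there is an $L\geq1$ such that
\begin{equation}\label{const}
 d(\phi(v),\phi(v'))\leq L,\qquad d(o,so)\leq L,\qquad d(y,\phi(v)o)\leq L
\end{equation}
for all generators $s$, and whenever $v,v'$ are vertices and $y$ is a point of one simplex of $\widetilde K$.

\smallskip
\emph{Properties (1) and (2).}
Let $u$ be an $\eps$-test map on $X=\Lambda\backslash\Gamma$ with $L\eps\leq1/2$. Let $\widehat u:K_\Lambda\to\R^{n+1}$ be affine on simplices with vertex values $\widehat u(\Lambda v)=u(\Lambda\phi(v))$. On each simplex these values are unit vectors at mutual distance at most $L\eps$. Hence $|\widehat u|\geq1/2$, and $f_u=r\circ\widehat u$ is an almost proper $L'\eps$-Lipschitz map to $S^n$, where $L'=2L\sqrt{\dim K+1}$. The lifts of $\sigma$ to $K_\Lambda$ are the images of the simplices $g\widetilde\sigma$, one for each $x=\Lambda g\in X$, and $\widehat u$ maps this lift to the affine simplex with vertices $u(x\phi(v_i^\sigma))$. So (D1) gives
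\begin{equation}\label{equal}
 \deg f_u=\deg_u(z).
\end{equation}
If $z$ is not small, it follows that there are maps $f_u$ of nonzero degree with arbitrarily small Lipschitz constant.

Conversely, let $f:K_\Lambda\to S^n$ be almost proper and $\eps$-Lipschitz with $L^2\eps\leq1/2$. By \eqref{const}, $u(\Lambda g)=f(\Lambda go)$ is an $L\eps$-test map. Also by \eqref{const}, $\widehat u(y)$ is a convex combination of values of $f$ at points within distance $L$ of $y$, so $|\widehat u-f|\leq L\eps<1$. Thus $f_u$ and $f$ are nowhere antipodal, and they agree off a compact set. By (D2) and \eqref{equal} we have $\deg f=\deg_u(z)$. Hence, if there are such maps $f$ of nonzero degree for arbitrarily small $\eps$, then $z$ is not small. Neither construction changes $\Lambda$, so this settles both (1) and (2).

\smallskip
\emph{Properties (3), (4) and (5).}
The orbit map $g\mapsto go$ is a quasi-isometry by the \v Svarc--Milnor lemma, and $\phi$ is a quasi-inverse by \eqref{const}. So $\phi$ identifies $\HX_n(\widetilde K)$ with $\HX_n(\Gamma)$, and it identifies coarse maps on $\widetilde K$ with coarse maps on $\Gamma$ up to bounded distance. By (C2), $\kappa(\widetilde a)$ is represented by $\sum_{\sigma}\sum_{g\in\Gamma}\lambda_\sigma(gv_0^\sigma,\dots,gv_n^\sigma)$, and $\phi$ sends this chain to $\tau z$. The conditions in Definition~\ref{small} are therefore the negations of those in Definition~\ref{six}.

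\smallskip
\emph{Property (6)} is equivalent to (5). A proper Lipschitz map $f:\widetilde K\to\R^n$ is coarse, and by (C1) its degree is nonzero exactly when $f_*\kappa(\widetilde a)\neq0$. On the other hand, the values of a coarse map $f:\widetilde K\to\R^n$ on any one simplex have uniformly bounded diameter. The map that is affine on simplices and equals $f$ on $V$ is thus Lipschitz and at bounded distance from $f$. In particular it is proper and induces the same map on $\HX_n$.
\end{proof}

Taking $(K,a)=(M,[M])$ proves Theorem~\ref{main}. Taking $K\subset B\Gamma$ shows that, for every finitely generated $\Gamma$, our small classes are exactly the non-large classes of \cite{BH}. In particular they do not depend on the generating set.

\begin{rem}
For manifolds one may require the maps in (1), (2) and (6) to be smooth without changing anything. In the affine interpolations above, replace the barycentric coordinates by the lift of a smooth partition of unity on $M$ subordinate to the open stars. The new value at a point lies in the same affine simplex as the old one, so the degree is unchanged. The Lipschitz bounds change by a factor depending only on $M$ and the partition.
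\end{rem}

\section{Examples and applications}\label{examples}

We use the following standard consequence of surgery. Let $G$ be finitely presented and let $\psi:W\to BG$ be a map from a closed oriented manifold of dimension $n\geq4$. Then $\psi_*[W]=\Phi_*[M]$ for some closed oriented $M$ with $\pi_1(M)=G$. Indeed, connected sums with copies of $S^1\times S^{n-1}$ make $\psi$ surjective on $\pi_1$, and finitely many surgeries on circles then kill the kernel. Neither operation changes the oriented bordism class over $BG$.

\begin{proof}[Proof of Theorem~\ref{ex1}]
Following \cite{BH}, take $K=T^{n+1}$, $\Gamma=\Z^{n+1}$ and $a=[T^n\times{\rm pt}]$. The maps $\R^n\times S^1\to\R^n\to S^n$ show that $(K,a)$ is enlargeable. Since $\widetilde a\in H_n^{\rm lf}(\R^{n+1})=0$, it has none of the properties (2)--(6). Realize $a$ by a manifold with fundamental group $\Gamma$, and apply Theorem~\ref{compare} to $K$ and to this manifold.
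\end{proof}

We turn to Theorem~\ref{ex2}. Let $n\geq3$, and let $W\to T^{n-1}$ be the principal $\R/\Z$-bundle with a connection form $\theta$ satisfying $d\theta=dx_1\wedge dx_2$. Then $W$ is a closed oriented aspherical $n$-manifold. Its fundamental group $N$ is nilpotent, the fibre represents a central element $e$, and $N/\langle e\rangle=\Z^{n-1}$.

Let $Q$ be a finitely presented group that has no nontrivial finite quotient and contains an element $q$ of infinite order. Higman's group \cite{Hig} is an example. The abelianization of $Q$ is finitely generated and has no nontrivial finite quotient, so $Q$ is perfect. Take two copies $(Q_1,q_1)$ and $(Q_2,q_2)$, and form the amalgam
\[
 G=(N\times Q_1)*_{N\times\Z}(N\times Q_2)
\]
along the embeddings $(g,k)\mapsto(g,q_1^k)$ and $(g,k)\mapsto(ge^k,q_2^k)$. This group is finitely presented. It is generated by $N$, $Q_1$ and $Q_2$, both $Q_i$ commute with $N$, and $e=q_1q_2^{-1}$. Let $c\in H_n(BG)$ be the image of $[W]\in H_n(BN)$.

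\begin{lem}\label{nonzero}
The class $c$ is nonzero.
\end{lem}

\begin{proof}
Put $\beta=dx_1\wedge\dots\wedge dx_{n-1}$, so that $\theta\wedge\beta$ is a volume form on $W$. Pull its class back to $N\times Q_1$ and to $N\times Q_2$ by the projections to $N$. On $B(N\times\Z)=W\times S^1$ these two classes restrict to the pull-backs of $[\theta\wedge\beta]$ under the projection and under the circle action $W\times S^1\to W$. The action pulls $\theta$ back to $\theta+dt$, so the two forms differ by $dt\wedge\beta$. This form is exact, because $\beta=d(\theta\wedge dx_3\wedge\dots\wedge dx_{n-1})$ on $W$. By the Mayer--Vietoris sequence, $[\theta\wedge\beta]$ extends to a class in $H^n(BG;\R)$, and this class is nonzero on $c$.
\end{proof}

\begin{prop}\label{nonenl}
The class $c$ is small with respect to enlargeability.
\end{prop}

\begin{proof}
Let $z\in C_n(N)$ and $L$ be as in \eqref{cycle} and \eqref{const}, for a triangulation of $W$ and $a=[W]$. Generate $G$ by the generators of $N$ together with finite generating sets of $Q_1$ and $Q_2$, and generate $N/\langle e\rangle$ by the images of the generators of $N$. Since $H_n(T^{n-1})=0$, the image of $z$ in $C_n(N/\langle e\rangle)$ is a boundary $\partial w$. Choose $\eps>0$ with $L\eps\leq1/2$ and $\eps\|w\|<1$. We show that $\deg_u(z)=0$ for every $\eps$-test map $u$ on a transitive $G$-set $X$.

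For an $N$-orbit $O\subset X$ put $\delta(O)=\deg_{u|O}(z)$. Only finitely many $\delta(O)$ are nonzero, and their sum is $\deg_u(z)$. Let $s$ be a generator of $Q_1$ or $Q_2$. Since $s$ commutes with $N$, the function $u'(x)=u(xs)$ is an $\eps$-test map on the $N$-set $O$, and $\deg_{u'}(z)=\delta(Os)$. The functions $u'$ and $u|O$ agree off a finite set and differ by at most $\eps$. Their affine interpolations have norm at least $1/2$ and differ by at most $\eps<1$, so $f_{u'}$ and $f_{u|O}$ are nowhere antipodal. By (D2) and \eqref{equal} we get $\delta(Os)=\delta(O)$. As $G$ acts transitively, $\delta$ is constant. If there are infinitely many $N$-orbits, this constant is zero and we are done.

Otherwise $Q_1$ and $Q_2$ permute a finite set of orbits, hence fix each of them, and so $X$ is a single $N$-orbit. The automorphism group of a transitive $N$-set is a subquotient of $N$ and is therefore nilpotent. The perfect groups $Q_i$ act on $X$ by such automorphisms, so they act trivially. Then $e=q_1q_2^{-1}$ acts trivially as well, and $u$ is an $\eps$-test map for $N/\langle e\rangle$. Formula \eqref{formula} and Lemma~\ref{stokes} give $\deg_u(z)=\deg_u(\partial w)=0$.
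\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex2}]
For $n\geq4$, realize $c$ by a closed oriented manifold with fundamental group $G$. It is essential by Lemma~\ref{nonzero}, and it is not enlargeable by Proposition~\ref{nonenl} and Theorem~\ref{main}.
\end{proof}

\end{document}
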